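\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}

\title[Split factors of products of quaternion algebras]{On split factors of products of quaternion algebras with involution in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A tensor product of quaternion algebras with involution of the first kind, of Schur index $d$ over a field of characteristic two, is shown to have a decomposition with at most $d-1$ nonsplit factors. For orthogonal involutions this bound is best possible for every $d$. Bounds which are optimal up to a constant factor are obtained for symplectic involutions, unitary involutions and quadratic pairs.
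\end{abstract}
\maketitle

\section{Introduction}
In \cite{mn}, M. G. Mahmoudi and A.-H. Nokhodkar prove the following characteristic two version of Shapiro's Pfister factor conjecture \cite[Ch. 9]{shapiro}:

\medskip
{\em If a tensor product of quaternion algebras with involution of the first kind is split, then it can be rewritten as such a product in which every factor is split.}
\medskip

A tensor product $(A,\sigma)$ of quaternion algebras with involution is called {\it totally decomposable}. Let $\nu(A,\sigma)$ be the least number of nonsplit factors in such a decomposition. The above theorem says that $\nu(A,\sigma)=0$ when $\ind A=1$. One may ask whether $\nu(A,\sigma)$ is always bounded in terms of $\ind A$, however large the degree of $A$ is.

In characteristic different from $2$, Becher \cite{becher} settled the cases of index $1$ and $2$. In characteristic $2$, the case of index $2$ is due to Nokhodkar \cite[(3.6)]{nokhodkar} for orthogonal involutions and to Dolphin \cite{dolphin2} for symplectic ones. Split algebras with unitary involution are treated in \cite{dolphin2}, and split algebras with quadratic pair by Becher and Dolphin \cite{bd}. Symplectic involutions of degree $8$ and unitary involutions of degree $4$ are covered by Becher, Grenier-Boley and Tignol \cite{bgt}. In the other direction, Sivatski \cite{sivatski} and Barry \cite{barry} give examples of index $4$ with $\nu(A,\sigma)>2$ in characteristic different from $2$. We know of no earlier bound independent of the degree for any index greater than $2$.

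In this work we answer the question in characteristic $2$ for every index. For involutions of the first kind we prove in (\ref{main}) that
$$\nu(A,\sigma)\leqslant\ind A-1,$$
and we show in (\ref{sharp}) that equality occurs for every value of the index. In the orthogonal case we also give an exact formula for $\nu(A,\sigma)$. Together with (\ref{unitary}), (\ref{four}) and (\ref{others}), these results give the following information on the largest value of $\nu$ in characteristic $2$ and index $d=2^m\geqslant2$:
\begin{center}
\begin{tabular}{ll}
orthogonal involutions & exactly $d-1$;\\
symplectic involutions & between $d/2$ and $d-1$, and exactly $2$ if $d=4$;\\
unitary involutions & between $d-1$ and $2d-2$, and exactly $1$ if $d=2$;\\
quadratic pairs & between $d/2$ and $2d-1$.
\end{tabular}
\end{center}
We do not determine the exact value in the last three lines for general $d$. The orthogonal examples lift to characteristic zero (\ref{others}), so no bound below $d-1$ is possible there either. We claim no upper bound in characteristic different from $2$.

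Several ideas are taken from earlier work. Totally decomposable involutions are studied through a self-centralizing subalgebra of square-central elements in \cite{mn2}. In \cite[(3.4)]{nokhodkar}, Nokhodkar shows for orthogonal $\sigma$ that $2^{\nu(A,\sigma)}=\ind A$ if and only if this subalgebra contains a splitting field of degree $\ind A$; our formula extends his criterion. The number $d-1$ is also Florence's bound \cite{florence} for the symbol length of a Brauer class of exponent $2$ and index $d$, a problem in which no involution has to be preserved. Our examples combine his use of the Frobenius morphism of a Severi--Brauer variety with Karpenko's work on incompressibility \cite{karpenko1}, \cite{karpenko2}. Valuations are used to rule out split factors in \cite{barry}.

\section{Preliminaries}
Throughout, $F$ is a field of characteristic $2$ with separable closure $F_s$ and algebraic closure $\overline F$. Our reference for involutions is \cite{knus}. We write
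$$\Sym(A,\sigma)=\{x\in A\mid\sigma(x)=x\},\qquad\alt(A,\sigma)=\{x-\sigma(x)\mid x\in A\}.$$
An involution $\sigma$ of the first kind on a central simple $F$-algebra $A$ is symplectic if $1\in\alt(A,\sigma)$, and orthogonal otherwise. A tensor product of such involutions is orthogonal exactly when all its factors are \cite[(2.6), (2.23)]{knus}. We call $\sigma$ {\it anisotropic} if $\sigma(x)x\neq0$ for all $x\neq0$. The canonical involution of a quaternion algebra is denoted by $\gamma$.

For commuting elements $w_1,\dots,w_n$ and $I\subseteq\{1,\dots,n\}$, put $w^I=\prod_{i\in I}w_i$. A {\it $2$-basis} of a commutative $F$-algebra $K$ is a family $w_1,\dots,w_n$ such that $w_i^2\in F^\times$ and the $w^I$ form an $F$-basis of $K$. If $K$ has a $2$-basis, then $K^2\subseteq F$, so $K$ is local and remains so under extension of the base field. Every finite field extension $L/F$ with $L^2\subseteq F$ has a $2$-basis, of cardinality $\log_2[L:F]=\dim_L\Omega_{L/F}$. A linear form $s:K\rightarrow F$ is {\it nondegenerate} if the bilinear form $s(xy)$ is, i.e., if $\ker s$ contains no nonzero ideal.

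For $b\in F$ and $a\in F^\times$, let $[b,a)$ be the quaternion algebra with generators $u,v$ and relations
$$u^2+u=b,\qquad v^2=a,\qquad uv+vu=v.$$
It is split by $F(\sqrt a)$, and $[0,a)$ is split. A {\it frame} of a central simple $F$-algebra $A$ is a family $(u_i,v_i)_{1\leqslant i\leqslant n}$ of such generators for the factors of a decomposition $A=[b_1,a_1)\otimes\cdots\otimes[b_n,a_n)$. To a frame we attach
\begin{itemize}
\item the algebra $K=F[v_1,\dots,v_n]$, which has the $2$-basis $v_1,\dots,v_n$;
\item the field $E=F(\sqrt{a_1},\dots,\sqrt{a_n})\subseteq\overline F$, which satisfies $E^2=K^2$;
\item the orthogonal involution $\sigma_0$ of $A$ which fixes all $u_i$ and $v_i$.
\end{itemize}
This notation is used whenever a frame is given.

\begin{rem}\label{local}
Number the $a_i$ so that $\sqrt{a_1},\dots,\sqrt{a_e}$ is a $2$-basis of $E$, and identify $E$ with $F[v_1,\dots,v_e]\subseteq K$. For $i>e$ there is $c_i\in E$ with $(v_i+c_i)^2=0$. Hence $K\simeq E[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$, where $m=n-e$.
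\end{rem}

\begin{rem}\label{frame}
Let $(A,\sigma)=(Q_1,\sigma_1)\otimes\cdots\otimes(Q_n,\sigma_n)$ be a product of quaternion $F$-algebras with involution of the first kind. Then $A$ has a frame with $u_i,v_i\in Q_i$ such that $\sigma|_K=\id$, and such that $\sigma=\sigma_0$ if $\sigma$ is orthogonal.

Indeed, if $\sigma_i=\gamma$, any frame of $Q_i$ will do. Otherwise $\sigma_i=\Int(v_i)\circ\gamma$ for a unit $v_i\notin F$ of reduced trace $0$, by \cite[(2.21)]{knus}. Choose $u_i\in Q_i$ with $\trd(u_i)=1$ and $\trd(u_iv_i)=0$. Then $u_iv_i+v_iu_i=v_i$, and $\sigma_i$ fixes $u_i$ and $v_i$.
\end{rem}

We quote three results. The second is used only in (\ref{four}), and the third only in (\ref{others} (c)).

\begin{prop}\label{albert}{\rm(\cite[Ch. VII, Thm. 28]{albert}, \cite[(9.1.1)]{gille})}
Let $L/F$ be a field extension with a $2$-basis $w_1,\dots,w_r$. Every class in $\Br(F)$ split by $L$ is the class of $[b_1,w_1^2)\otimes\cdots\otimes[b_r,w_r^2)$ for some $b_1,\dots,b_r\in F$.
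\end{prop}

\begin{prop}\label{capacity}{\rm(\cite{bgt})}
Let $(A,\sigma)$ be a totally decomposable simple algebra with involution, either symplectic of degree $8$ or unitary of degree $4$. If $A$ is not a division algebra, then $(A,\sigma)$ has a total decomposition with a split factor.
\end{prop}

\begin{prop}\label{pfc}{\rm(\cite[Thm. 1]{becher})}
In characteristic different from $2$, every totally decomposable orthogonal involution on a split algebra is adjoint to a Pfister form $\langle1,c_1\rangle\otimes\cdots\otimes\langle1,c_n\rangle$.
\end{prop}

\section{Involutions fixing the algebra of a frame}
In this section $A$ is a central simple $F$-algebra of degree $2^n$ with a given frame. We begin with a known variant of the Skolem--Noether theorem.

\begin{lem}\label{sn}
{\rm(i)} If $F'/F$ is a field extension and $A_{F'}=\End_{F'}(V)$, then $V$ is free of rank one over $K_{F'}$. In particular $C_A(K)=K$.

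{\rm(ii)} Let $A'\simeq A$ have a frame with algebra $K'$. Then every $F$-algebra isomorphism $\phi:K'\rightarrow K$ extends to an isomorphism $A'\rightarrow A$.
\end{lem}

\begin{proof}
(i) The $u^I$ form a basis of $A$ as a left $K$-module. As $V$ is a direct summand of $A_{F'}$, it is projective over the local ring $K_{F'}$, hence free. Its rank is one by dimension count.

(ii) We may assume that $A'=A$. Let $c\otimes a\in K'\otimes A^{\rm op}$ act on $A$ in two ways, by $x\mapsto cxa$ and by $x\mapsto\phi(c)xa$. Write $A_{\overline F}=V\otimes V^*$. By (i), both modules become isomorphic to $K'_{\overline F}\otimes V^*$ over $\overline F$. By the Noether--Deuring theorem they are isomorphic over $F$. An isomorphism is left multiplication by some $g\in A^\times$ with $gc=\phi(c)g$ for all $c\in K'$, so $\Int(g)$ extends $\phi$.
\end{proof}

Let $s_0:K\rightarrow F$ be the linear form with $s_0(1)=1$ and $s_0(v^I)=0$ for $I\neq\emptyset$. It is nondegenerate, since $s_0(v^Iv^J)\neq0$ if and only if $I=J$.

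\begin{lem}\label{hyperplane}
The involutions $\sigma$ on $A$ with $\sigma|_K=\id$ are the maps $\Int(g)\circ\sigma_0$ with $g\in K^\times$. For such an involution,
$$\alt(A,\sigma)\cap K=g\cdot\ker s_0.$$
This subspace is the kernel of a nondegenerate linear form, and it determines $\sigma$.
\end{lem}

\begin{proof}
If $\sigma|_K=\id$, then $\sigma\circ\sigma_0=\Int(g)$ for a unit $g\in C_A(K)=K$. Conversely $\Int(g)\circ\sigma_0$ is an involution for $g\in K^\times$, as $\sigma_0(g)=g$.

For $i\in I$ we have $v^I=u_iv^I+\sigma_0(u_iv^I)$, while $1\notin\alt(A,\sigma_0)$. So $\alt(A,\sigma_0)\cap K=\ker s_0$. Since $gx+\sigma(gx)=g(x+\sigma_0(x))$ for $x\in A$, the formula follows. The subspace $g\cdot\ker s_0$ is the kernel of the nondegenerate form $x\mapsto s_0(g^{-1}x)$. It determines this form, and hence $g$, up to a factor in $F^\times$.
\end{proof}

\begin{lem}\label{basis}
Let $F\subseteq L\subseteq E$ be finite field extensions with $E^2\subseteq F$ and $[L:F]=2^r$. Let $K=E[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$, of dimension $2^n$ over $F$, and let $s:K\rightarrow F$ be a nondegenerate linear form. Then $K$ has a $2$-basis $w_1,\dots,w_n$ such that $L=F[w_1,\dots,w_r]$ and $s(w^I)=0$ for all subsets $I$ but one.
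\end{lem}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being clear. Let $n\geqslant1$. If $L=K$, the condition on $L$ is automatic and we may replace $L$ by $F$. So assume that $L\neq K$.

We first find a subalgebra $R\supseteq L$ of the same shape as $K$, and a unit $v$, such that $K=R\oplus Rv$ and $s|_R$ is either zero or nondegenerate. The last condition always holds when $R$ is a field. If $m=0$, take a field $R\supseteq L$ with $[E:R]=2$ and any $v\in E\setminus R$. If $m\geqslant1$, take $R=E[t_1,\dots,t_{m-1}]$ and $v=1+t_m$. For $m=1$ this is a field. For $m\geqslant2$, the only minimal ideal of $R$ is $Et_1\cdots t_{m-1}$, so $s|_R$ is nondegenerate unless $s$ vanishes on it. In that case we replace $t_1$ by $t_1(1+t_m)$ before forming $R$. The minimal ideal becomes $E(t_1\cdots t_{m-1}+t_1\cdots t_m)$ in the old notation. The form $s$ does not vanish on it, because it does not vanish on the ideal $Et_1\cdots t_m$ of $K$.

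Suppose that $s|_R$ is nondegenerate. There is $c\in R$ with $s(xv)=s(xc)$ for all $x\in R$. Put $w_n=v+c$, so that $K=R\oplus Rw_n$ and $s(Rw_n)=0$. If $w_n^2=0$, then $Rw_n$ is a nonzero ideal inside $\ker s$, which is impossible. Hence $w_n^2\in F^\times$, and we obtain $w_1,\dots,w_{n-1}$ from the induction hypothesis for $s|_R$.

Suppose that $s|_R=0$. The form $s'(x)=s(xv)$ on $R$ is nondegenerate, since an ideal $\mathfrak a$ of $R$ inside $\ker s'$ gives the ideal $\mathfrak a\oplus\mathfrak av$ of $K$ inside $\ker s$. Put $w_n=v$ and apply the induction hypothesis to $s'$.
\end{proof}

\begin{prop}\label{adapted}
Let $\sigma$ be an involution on $A$ with $\sigma|_K=\id$. If $A$ is split by an intermediate field $L$ of $E/F$ with $[L:F]=2^r$, then $(A,\sigma)$ has a total decomposition with at most $r$ nonsplit factors.
\end{prop}

\begin{proof}
By (\ref{local}), (\ref{hyperplane}) and (\ref{basis}), there are a $2$-basis $w_1,\dots,w_n$ of $K$ and a subset $J$ such that $L=F[w_1,\dots,w_r]$ and
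\begin{equation}\label{eq1}
\alt(A,\sigma)\cap K=\bigoplus_{I\neq J}Fw^I.
\end{equation}
By (\ref{albert}) and a comparison of degrees, $A$ is isomorphic to an algebra
$$A'=[b'_1,w_1^2)\otimes\cdots\otimes[b'_r,w_r^2)\otimes[0,w_{r+1}^2)\otimes\cdots\otimes[0,w_n^2).$$
Let $(u'_i,v'_i)$ be the obvious frame of $A'$. By (\ref{sn} (ii)) there is an isomorphism $A'\rightarrow A$ which maps each $v'_i$ to $w_i$. Thus $A$ has a second frame $(u'_i,w_i)$, with the same algebra $K$, whose factors $Q'_i$ are split for $i>r$.

Let $\sigma'_0$ be the involution attached to this frame and put $\sigma'=\Int(w^J)\circ\sigma'_0$. Applying (\ref{hyperplane}) to the second frame, we get
$$\alt(A,\sigma')\cap K=w^J\cdot\bigoplus_{I\neq\emptyset}Fw^I=\bigoplus_{I\neq J}Fw^I.$$
By (\ref{eq1}) and the last assertion of (\ref{hyperplane}), $\sigma=\sigma'$. As $\sigma'$ preserves every $Q'_i$, the result follows.
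\end{proof}

Part (i) of the next lemma is also a consequence of the invariance of Dolphin's Pfister form \cite[(7.3)]{dolphin1}.

\begin{lem}\label{rigid}
{\rm(i)} The field $E$ depends only on the isomorphism class of $(A,\sigma_0)$.

{\rm(ii)} If $K$ is a field, then $\sigma_0$ is anisotropic, and every $x\in\Sym(A,\sigma_0)$ with $x^2\in K$ lies in $K$.
\end{lem}

\begin{proof}
Write $A_{F_s}=\End(V)$ and $K_s=K\otimes F_s$. The involution $\sigma_0$ becomes adjoint to a nonalternating symmetric bilinear form $\mathfrak b$ on $V$, which is unique up to similarity. By (\ref{sn} (i)), $V=K_se$ for some $e\in V$. For $c\in K_s$ we have $\mathfrak b(ce,ce)=c^2\mathfrak b(e,e)$. So $\mathfrak b(e,e)\neq0$, and we may assume that $\mathfrak b(e,e)=1$.

(i) The quotients of nonzero values $\mathfrak b(y,y)$ are the nonzero elements of $K_s^2=(EF_s)^2$. Hence $(A,\sigma_0)$ determines $EF_s$. It therefore determines $E$, which is the purely inseparable closure of $F$ in $EF_s$.

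(ii) Here $K_s$ is a field, so $\mathfrak b$ is anisotropic, and hence so is $\sigma_0$. Write $x(ce)=\psi(c)e$ with $\psi(c)\in K_s$. As $x$ and $c$ are symmetric and $x^2$ commutes with $c$,
$$\psi(c)^2=\mathfrak b(xce,xce)=\mathfrak b(e,cx^2ce)=c^2\mathfrak b(e,x^2e)=c^2\psi(1)^2.$$
Thus $\psi(c)=c\psi(1)$ for all $c\in K_s$, i.e., $x=\psi(1)\in K_s\cap A=K$.
\end{proof}

\section{Products of quaternion algebras with involution of given index}
In the following lemma, unlike in \cite{florence}, the splitting field has to be found inside a prescribed field.

\begin{lem}\label{small}
Let $E/F$ be a finite field extension with $E^2\subseteq F$, and let $A$ be a central simple $F$-algebra of index $d$ split by $E$. Then $A$ is split by an intermediate field $L$ of $E/F$ with $[L:F]\leqslant2^{d-1}$.
\end{lem}

\begin{proof}
Let $X$ be the Severi--Brauer variety of the division algebra Brauer equivalent to $A$. It is smooth of dimension $d-1$ and has an $E$-point. The image of this point is a closed point of $X$, whose residue field $L\subseteq E$ splits $A$. The closed immersion $\mathrm{Spec}\,L\rightarrow X$ induces a surjection $\Omega_{X/F}\otimes L\rightarrow\Omega_{L/F}$. Since $L^2\subseteq F$, we obtain $\log_2[L:F]=\dim_L\Omega_{L/F}\leqslant d-1$.
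\end{proof}

\begin{thm}\label{main}
Let $(A,\sigma)=(Q_1,\sigma_1)\otimes\cdots\otimes(Q_n,\sigma_n)$ be a product of quaternion algebras with involution of the first kind over a field $F$ of characteristic $2$.
\begin{itemize}
\item[(a)] There is a decomposition $(A,\sigma)\simeq(Q'_1,\sigma'_1)\otimes\cdots\otimes(Q'_n,\sigma'_n)$ in which at most $\ind A-1$ of the quaternion algebras $Q'_i$ are nonsplit.
\item[(b)] Suppose that $\sigma$ is orthogonal and let $a_i\in F^\times$ represent the discriminant of $\sigma_i$. Then $2^{\nu(A,\sigma)}$ is the least degree of an intermediate field of $F(\sqrt{a_1},\dots,\sqrt{a_n})/F$ which splits $A$.
\end{itemize}
\end{thm}

\begin{proof}
Choose a frame as in (\ref{frame}). Its field $E$ splits every $Q_i$, hence $A$. So (a) follows from (\ref{small}) and (\ref{adapted}).

In (b) we have $\sigma=\sigma_0$ and $v_i\in\alt(Q_i,\sigma_i)$. Hence $v_i^2$ represents the discriminant of $\sigma_i$, and $E=F(\sqrt{a_1},\dots,\sqrt{a_n})$. By (\ref{adapted}), every splitting field of $A$ inside $E$ has degree at least $2^{\nu(A,\sigma)}$. Conversely, take a total decomposition in which only the first $r=\nu(A,\sigma)$ factors are nonsplit, and choose a frame $(u'_i,v'_i)$ for it by (\ref{frame}). Put $a'_i=v_i'^2$. The field $F(\sqrt{a'_1},\dots,\sqrt{a'_r})$ splits $A$ and has degree at most $2^r$. It is contained in $E$ by (\ref{rigid} (i)).
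\end{proof}

\begin{rem}
For $\ind A=1$, (\ref{main} (a)) is the theorem of \cite{mn}. If moreover $\sigma$ is orthogonal, one can take $L=F$ and $w_i=v_i$ in the proof of (\ref{adapted}). Each factor then keeps its discriminant, as in \cite{mn}.
\end{rem}

An orthogonal involution on $M_2(F)$ is adjoint to a form $\langle1,c\rangle$. Collecting the split factors, we obtain:

\begin{cor}
Every totally decomposable $F$-algebra with orthogonal involution of index $d$ is the tensor product of the adjoint algebra of a bilinear Pfister form and a totally decomposable algebra with involution of degree at most $2^{d-1}$.
\end{cor}

To treat unitary involutions and quadratic pairs we need a descent lemma.

\begin{lem}\label{descent}
Let $Z/F$ be a separable quadratic field extension and let $L/F$ be a finite field extension with $L^2\subseteq F$. If $\beta\in\Br(F)$ is split by $LZ$ and $2\beta=0$, then $\beta_Z=\beta'_Z$ for some $\beta'\in\Br(F)$ split by $L$.
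\end{lem}

\begin{proof}
The field $LF_s$ is a separable closure of $L$, with Galois group $\Gal(F_s/F)$. Put $U=(LF_s)^\times/F_s^\times$. By Hilbert's Theorem 90, the connecting maps give isomorphisms $H^1(F,U)\simeq\Br(L/F)$ and $H^1(Z,U)\simeq\Br(LZ/Z)$, compatible with restriction and corestriction. Let $G=\Gal(Z/F)=\{1,\iota\}$. As $U$ is killed by $2$, the map $x\mapsto x\otimes(1+\iota)$ and the augmentation form an exact sequence of Galois modules
$$0\rightarrow U\rightarrow U\otimes\mathbb Z[G]\rightarrow U\rightarrow0.$$
By Shapiro's lemma, the sequence
$$\Br(L/F)\xrightarrow{\rm res}\Br(LZ/Z)\xrightarrow{\rm cor}\Br(L/F)$$
is therefore exact. The corestriction of $\beta_Z$ is $2\beta=0$, and the result follows.
\end{proof}

Let $Z/F$ be a separable quadratic field extension with nontrivial automorphism $\iota$. By \cite[(2.22)]{knus}, every quaternion $Z$-algebra with a unitary involution extending $\iota$ has the form $(Q,\gamma)\otimes(Z,\iota)$ for a quaternion $F$-algebra $Q$. A tensor product over $Z$ of such algebras is thus of the form $(B,\tau)\otimes(Z,\iota)$, with $(B,\tau)$ totally decomposable of the first kind. In this case $\nu$ counts the factors which are nonsplit over $Z$.

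An algebra with quadratic pair $(A,\sigma,f)$ is {\it totally decomposable} if it is the product of a totally decomposable $(B,\tau)$ of the first kind and a quaternion algebra $Q$ with quadratic pair. Explicitly, $(A,\sigma)=(B,\tau)\otimes(Q,\gamma)$ and $f(x)=\trd_A(zx)$ for $x\in\Sym(A,\sigma)$, where $z\in Q$ satisfies $z+\gamma(z)=1$; see \cite[(5.7), (5.18)]{knus}. We define $\nu(A,\sigma,f)$ as before, counting $Q$ among the factors.

\begin{thm}\label{unitary}
Let $F$ be a field of characteristic $2$.
\begin{itemize}
\item[(a)] Let $(A,\sigma)=(B,\tau)\otimes(Z,\iota)$ be a totally decomposable algebra with unitary involution, of index $d$. Then $(A,\sigma)=(B',\tau')\otimes(Z,\iota)$, where $(B',\tau')$ is totally decomposable and $\nu(B',\tau')\leqslant2d-2$. In particular $\nu(A,\sigma)\leqslant2d-2$.
\item[(b)] Let $(A,\sigma,f)$ be a totally decomposable $F$-algebra with quadratic pair, of index $d$. Then $\nu(A,\sigma,f)\leqslant2d-1$, and $\nu(A,\sigma,f)=0$ if $d=1$.
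\end{itemize}
\end{thm}

\begin{proof}
(a) Choose a frame of $B$ with $\tau|_K=\id$, and write $Z=F(z)$. Applying (\ref{small}) to $EZ/Z$, we find $x_i,y_i\in E$ such that $A$ is split by
$$Z(x_1+zy_1,\dots,x_{d-1}+zy_{d-1}).$$
Let $L\subseteq E$ be generated over $F$ by all $x_i$ and $y_i$. Then $LZ$ splits $B$, and $[L:F]=2^r$ with $r\leqslant2d-2$. By (\ref{descent}), $[A]=\beta'_Z$ for some $\beta'\in\Br(L/F)$.

By (\ref{basis}), $K$ has a $2$-basis $w_1,\dots,w_n$ with $L=F[w_1,\dots,w_r]$. By (\ref{albert}), $\beta'$ is the class of an algebra $B'=\bigotimes_{i=1}^n[b'_i,w_i^2)$. Then $B'_Z\simeq A$. Using (\ref{sn} (ii)) over $Z$, we may regard $B'$ as an $F$-subalgebra of $A$ with a frame $(u'_i,w_i)$, such that $A=B'\otimes Z$. Let $\sigma'_0$ be the involution of this frame.

The involutions $\sigma$ and $\sigma'_0\otimes\iota$ agree on $K\otimes Z$, which is its own centralizer. So $\sigma=\Int(g)\circ(\sigma'_0\otimes\iota)$ for a unit $g\in K\otimes Z$. Since $\sigma^2=\id$, the element $g\,\iota(g)^{-1}$ lies in $Z$, and it has norm $1$. By Hilbert's Theorem 90, after multiplying $g$ by an element of $Z^\times$ we have $\iota(g)=g$, i.e., $g\in K$. Then $\sigma=\tau'\otimes\iota$, where $\tau'=\Int(g)\circ\sigma'_0$. As $\tau'|_K=\id$ and $L$ splits $B'$, (\ref{adapted}) gives the result.

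(b) Let $B$, $Q$ and $z$ be as above, and put $Z=F[z]$, a quadratic \'etale $F$-algebra. If $Z$ is not a field, then $Q$ splits, $\ind B=d$, and we apply (\ref{main}) to $(B,\tau)$. Otherwise $\sigma$ restricts to $\tau\otimes\iota$ on $C_A(z)=B\otimes Z$, and $\ind B_Z=\ind A_Z\leqslant d$. By (a), $C_A(z)=B'\otimes Z$ for a $\sigma$-stable totally decomposable $F$-subalgebra $B'$ with $\nu(B',\sigma|_{B'})\leqslant2d-2$.

The centralizer $Q'$ of $B'$ in $A$ is a $\sigma$-stable quaternion algebra containing $z$. From $z+\sigma(z)=1$ we get $\sigma|_{Q'}=\gamma$. Thus $A=B'\otimes Q'$ yields a total decomposition of $(A,\sigma,f)$ with at most $2d-1$ nonsplit factors. If $d=1$, then $A$ and all factors of $B'$ split, so $Q'$ splits too.
\end{proof}

For $d=1$ this recovers the decomposition theorems for split algebras in \cite{dolphin2} and \cite{bd}, in characteristic $2$. In two further cases our bounds reduce the problem to a degree where (\ref{capacity}) applies.

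\begin{cor}\label{four}
Let $(A,\sigma)$ be totally decomposable of arbitrary degree, in characteristic $2$. If $\sigma$ is symplectic and $\ind A=4$, then $\nu(A,\sigma)=2$. If $\sigma$ is unitary and $\ind A=2$, then $\nu(A,\sigma)=1$.
\end{cor}

\begin{proof}
We always have $\ind A\leqslant2^{\nu(A,\sigma)}$, so only the upper bounds need proof. In the unitary case, (\ref{unitary} (a)) leaves at most two nonsplit factors. If there are two, we apply (\ref{capacity}) to their product.

In the symplectic case, (\ref{main}) leaves at most three nonsplit factors. Suppose that there are three. If one of them is symplectic, (\ref{capacity}) applies to their product. Otherwise some split factor is symplectic. Choose a frame $(u',v')$ of it with $u'^2=u'$, and a frame $(u,v)$ of a nonsplit factor with $u$ and $v$ symmetric. Then $(u+u',v)$, $(u',vv')$ is another frame of the product of these two factors. Its factors are $\sigma$-stable, the first is nonsplit and symplectic, and the second is split. This reduces us to the previous case.
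\end{proof}

\section{Products without split factors}
The following lemma is due to Karpenko (see \cite{karpenko1}, \cite{karpenko2}). We include a proof, modelled on the rank argument of \cite[(2.21)]{karpenko2}.

\begin{lem}\label{odd}
Let $X$ be the Severi--Brauer variety of a central division algebra of degree $d=2^m\geqslant2$ over a field $k$. Then every rational map $X\dashrightarrow X$ over $k$ is dominant of odd degree.
\end{lem}

\begin{proof}
Let $\Gamma\subseteq X\times X$ be the closure of the graph. Over $\overline k$ we have $X\simeq\mathbb P^{d-1}$, and the class of $\Gamma$ in the Chow group is $\sum_{j=0}^{d-1}\delta_j\,h^j\times h^{d-1-j}$, where $h$ is the hyperplane class and $\delta_j\in\mathbb Z$. Here $\delta_0=1$, and $\delta_{d-1}$ is the degree of the map, or $0$ if it is not dominant.

The correspondences $h^j\times h^{d-1-j}$ are orthogonal idempotents for composition, and each has intersection number $1$ with the diagonal. So the $d$-fold composite of $\Gamma$ has intersection number $\sum_j\delta_j^d$ with the diagonal. This number is the degree of a zero-cycle on $X$ defined over $k$, hence it is divisible by $d$. Modulo $d$, the power $\delta_j^d$ is $1$ if $\delta_j$ is odd and $0$ otherwise. The number of odd $\delta_j$ is therefore a positive multiple of $d$, so all of them are odd.
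\end{proof}

We call $(A,\sigma)$ {\it extremal} if $A$ has a frame such that $\sigma=\sigma_0$, the algebra $K$ is a field, and no intermediate field $L\neq K$ of $K/F$ splits $A$. By (\ref{main} (b)), no total decomposition of such an algebra with involution has a split factor.

\begin{thm}\label{sharp}
Let $D$ be a central division algebra of exponent $2$ and degree $d$ over a field $k$ of characteristic $2$. Let $E$ be the function field of its Severi--Brauer variety $X$, and let $F$ be the compositum $kE^2$. Then $D_F$ is a division algebra, and there is an extremal $F$-algebra with orthogonal involution $(A,\sigma)$ of degree $2^{d-1}$ with $A$ Brauer equivalent to $D_F$. In particular
$$\ind A=d\qquad\text{and}\qquad\nu(A,\sigma)=d-1.$$
\end{thm}

\begin{proof}
Since $\Omega_{E/F}=\Omega_{E/k}$ has dimension $d-1$, we have $[E:F]=2^{d-1}$. As $E$ splits $D_F$, (\ref{albert}) gives an algebra $A$ of degree $2^{d-1}$, Brauer equivalent to $D_F$, with a frame such that $K\simeq E$. Put $\sigma=\sigma_0$.

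Suppose that an intermediate field $L$ of $E/F$ splits $A$. Then $X$ has an $L$-point. Since $L\subseteq k(X)$, this point defines a rational map $X\dashrightarrow X$ over $k$. By (\ref{odd}), the map corresponds to a $k$-embedding $k(X)\rightarrow L\subseteq E$ such that $E$ has odd degree over its image. So $[E:L]$ is odd. It is also a power of $2$, whence $L=E$. Thus $(A,\sigma)$ is extremal.

Finally, (\ref{small}) now gives $2^{d-1}\leqslant2^{\ind A-1}$. Hence $\ind A=d$, and $D_F$ is a division algebra.
\end{proof}

\begin{rem}\label{stable}
For every $d=2^m\geqslant2$ we may take for $D$ the generic product $[x_1,y_1)\otimes\cdots\otimes[x_m,y_m)$ over $k=\mathbb F_2(x_1,y_1,\dots,x_m,y_m)$. So (\ref{main} (a)) is optimal for every index. In this example the algebra $A$ alone has a decomposition with $m$ nonsplit factors, whereas $(A,\sigma)$ requires $2^m-1$.

Note also that adjoining indeterminates to $k$ adjoins the same indeterminates to $F$ and $E$. By the proof of (\ref{sharp}), $(A,\sigma)_{F_1}$ is therefore extremal, and $D_{F_1}$ is a division algebra, for every finitely generated purely transcendental extension $F_1/F$.
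\end{rem}

We obtain examples of other types by deforming this one.

\begin{lem}\label{reduction}
Let $O$ be a discrete valuation ring with uniformizer $\pi$ and fraction field $P$. Let $\Lambda$ be an $O$-algebra, free of finite rank, with an $O$-linear involution $\theta$. Suppose that $\overline\Lambda=\Lambda/\pi\Lambda$, with the induced involution, is extremal of degree $2^n$ over its center $F_1$, and let $K\subseteq\overline\Lambda$ be the corresponding field. Suppose also that
$$(\Lambda\otimes_OP,\theta)=(M_2(P),\tau)\otimes_P(B,\rho)$$
for some involutions $\tau$ and $\rho$. Put $\Lambda'=\Lambda\cap B$ and $\overline B=\Lambda'/\pi\Lambda'$. Then $\tau$ is orthogonal, $\Lambda\simeq M_2(\Lambda')$, and
$$\dim_{F_1}(\overline B\cap K)\leqslant2^{n-2}.$$
\end{lem}

\begin{proof}
For $0\neq x\in\Lambda\otimes P$, let $\omega(x)$ be the largest integer $j$ with $x\in\pi^j\Lambda$. The involution of $\overline\Lambda$ is anisotropic by (\ref{rigid} (ii)). Hence $\theta(x)x\neq0$ and
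\begin{equation}\label{eq2}
\omega(\theta(x)x)=2\omega(x).
\end{equation}
In particular $\tau$ is anisotropic. So it is orthogonal and adjoint to a diagonal form. Choose matrix units $e_{ij}$ of $M_2(P)$ with $\tau(e_{ii})=e_{ii}$ and $\tau(e_{12})=ce_{21}$, where $c\in P^\times$. Scaling $e_{12}$ and $e_{21}$ by inverse powers of $\pi$, we may assume that $\omega(e_{12})=0$. By (\ref{eq2}), $\omega(e_{ii})=0$. As $\tau(e_{12})e_{12}=ce_{22}$, (\ref{eq2}) also gives $c\in O^\times$. Thus all $e_{ij}$ lie in $\Lambda$. Their centralizer in $\Lambda$ is $\Lambda'$, so $\Lambda\simeq M_2(\Lambda')$ and $\overline\Lambda\simeq M_2(\overline B)$.

It follows that $\overline B$ is a central simple $F_1$-algebra of degree $2^{n-1}$, Brauer equivalent to $\overline\Lambda$. Its subfield $\overline B\cap K$ has degree $2^j$ over $F_1$ for some $j\leqslant n-1$. If $j=n-1$, this proper subfield of $K$ splits $\overline B$, hence $\overline\Lambda$, contrary to the hypothesis.
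\end{proof}

\begin{thm}\label{others}
Let $d=2^m\geqslant2$. In each of the following cases there is a totally decomposable algebra with involution none of whose total decompositions has a split factor:
\begin{itemize}
\item[(a)] characteristic $2$, unitary type, index $d$ and degree $2^{d-1}$;
\item[(b)] characteristic $2$, symplectic type, index $2d$ and degree $2^d$;
\item[(c)] characteristic $0$, orthogonal type, index $d$ and degree $2^{d-1}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $D$, $F$ and $(A,\sigma)$ be as in (\ref{stable}), and put $n=d-1$. If $d=2$, the algebras constructed below are division algebras. So we may assume that $n\geqslant3$ when we rule out split factors.

(a) and (b). Let $x,y$ be indeterminates. In case (a), put $F_0=F(x)$, $O=F_0[[\pi]]$ and $C=O[z]/(z^2+\pi z+x)$, with the involution $z\mapsto z+\pi$. In case (b), put $F_0=F(x,y)$ and $O=F_0[[\pi]]$, and let $C$ be the $O$-algebra with basis $1,i,j,ij$ and relations
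$$i^2=x,\qquad j^2=y,\qquad ij+ji=\pi,$$
with the involution fixing $i$ and $j$. Let $P$ be the fraction field of $O$. Then $C\otimes_OP$ is a separable quadratic field extension $(Z,\iota)$ of $P$ in case (a), and a quaternion algebra with canonical involution in case (b). The ring $F_1=C/\pi C$ is $F(\sqrt x)$ or $F(\sqrt x,\sqrt y)$ respectively, with trivial involution. It is a purely transcendental extension of $F$.

Let $\Lambda=A\otimes_FC$, with the product involution $\theta$. Then $(\Lambda\otimes P,\theta)$ is totally decomposable of the stated type and degree. By (\ref{stable}), its reduction $(A,\sigma)_{F_1}$ is extremal. The ring $D_F\otimes_FC$ has no zero divisors, because its reduction $D_{F_1}$ has none. So $\Lambda\otimes P$ has the stated index.

Suppose that some total decomposition has a split factor. In case (a) this factor is adjoint to a diagonal hermitian form, so it has the form $(M_2(P),\tau)\otimes(Z,\iota)$. In both cases we are thus in the situation of (\ref{reduction}), with $B$ the product of the other factors. Moreover $B$ contains a product $Q_1\otimes_P\cdots\otimes_PQ_p$ of $\theta$-stable quaternion $P$-algebras with $\theta|_{Q_p}=\gamma$. In case (a) this holds with $p=n-1$, by \cite[(2.22)]{knus}. In case (b) it holds with $p=n$, because $\theta$ is symplectic and $\tau$ is orthogonal. As $[F_1:F_0]=2^{p-n+2}$, (\ref{reduction}) gives
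\begin{equation}\label{eq3}
\dim_{F_0}(\overline B\cap K)\leqslant2^p.
\end{equation}

Choose a frame $(u'_l,v'_l)$ of $Q_1\otimes\cdots\otimes Q_p$ by (\ref{frame}), and put
$$R=P[v'_1,\dots,v'_{p-1}],\qquad W=R\otimes_P\Sym(Q_p,\gamma)\subseteq B.$$
Then $\dim_PW=3\cdot2^{p-1}$. Every $w\in W$ is symmetric. It is also an element of trace zero in the quaternion $R$-algebra $R\otimes Q_p$, so $w^2\in R$ and $w^4\in P$. If $w\in W\cap\Lambda$, its residue $\overline w$ is therefore symmetric with $\overline w^{\,4}\in F_0$. Applying (\ref{rigid} (ii)) twice, we get $\overline w^{\,2}\in K$ and then $\overline w\in K$. Since $W\cap\Lambda$ is a direct summand of the $O$-module $\Lambda$, these residues form an $F_0$-subspace of $\overline B\cap K$ of dimension $3\cdot2^{p-1}$. This contradicts (\ref{eq3}).

(c) Let $O$ be a complete discrete valuation ring of characteristic $0$ with residue field $F$, uniformizer $\pi$ and fraction field $P$. Lift each factor $[b_i,a_i)$ of $A$ to the Azumaya $O$-algebra with relations $u^2=u+\tilde b_i$, $v^2=\tilde a_i$, $uv+vu=v$, where $\tilde a_i,\tilde b_i\in O$ lift $a_i,b_i$. Give it the involution fixing $u$ and $v$. The product $(\Lambda,\theta)$ of these algebras reduces to $(A,\sigma)$, and $(\Lambda\otimes P,\theta)$ is totally decomposable of orthogonal type.

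Lift $D_F$ in the same way to an Azumaya algebra $\Delta$. The map $\Br(O)\rightarrow\Br(F)$ is injective \cite[Ch. IV]{milne}, so $\Lambda$ is Brauer equivalent to $\Delta$. The ring $\Delta$ has no zero divisors, since $D_F$ has none. Hence $\Lambda\otimes P$ has index $d$.

Suppose that some total decomposition has a split factor, and use the notation of (\ref{reduction}). Then $(B,\rho)$ is totally decomposable of orthogonal type, and $\Lambda'$ is an Azumaya algebra. Let $F'/F$ be a finite separable extension which splits $A$. Let $O'/O$ be the corresponding unramified extension, with fraction field $P'$. Then $\Lambda'\otimes O'=\End_{O'}(N)$ for a free module $N$, and $\rho$ is adjoint to a unimodular symmetric bilinear form $\mathfrak b$ on $N$. As $K\otimes F'$ is a field, $\sigma_{F'}$ is anisotropic by (\ref{rigid} (ii)), and hence so is the reduction of $\mathfrak b$. Thus $\mathfrak b(e,e)$ has valuation $2j$ for every $e\in\pi^jN\setminus\pi^{j+1}N$.

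By (\ref{pfc}) we have $\mathfrak b_{P'}\simeq\langle\lambda\rangle\otimes\langle1,c_1\rangle\otimes\cdots\otimes\langle1,c_{n-1}\rangle$. The values $\lambda$ and $\lambda c_i$ have even valuation, so we may assume that $\lambda$ and the $c_i$ are units. The corresponding orthogonal basis then lies in $N$, and it is a basis of $N$ because its Gram determinant is a unit. Hence the involution of $\overline B_{F'}$ is adjoint to a Pfister form, and so is totally decomposable.

By (\ref{frame}), $\overline B_{F'}$ contains a $2^{n-1}$-dimensional space of symmetric elements with squares in $F'$. By (\ref{rigid} (ii)) this space lies in $K\otimes F'$. So $\dim_F(\overline B\cap K)\geqslant2^{n-1}$, which contradicts (\ref{reduction}).
\end{proof}

The algebra in (\ref{others} (b)) has a factor with canonical involution, so it carries a totally decomposable quadratic pair. Every total decomposition of this pair is one of the underlying involution. This gives the remaining lower bound of the introduction:

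\begin{cor}
For every $d=2^m\geqslant2$ there is a totally decomposable algebra with quadratic pair $(A,\sigma,f)$ in characteristic $2$ such that $\ind A=2d$ and $\nu(A,\sigma,f)=d$.
\end{cor}

\end{document}
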